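\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\favj}{\mathrm{Fav}_j}
\newcommand{\lmax}{l_{\max}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Short Proof of Stability of Service under Time-of-Use Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts a price for each time slot. Jobs materialize independently, arrive in an adversarial order, and take the cheapest service still available in their windows. Chawla, Devanur, Holroyd, Karlin, Martin and Sivan (STOC 2017) proved that, with enough supply in each slot, prices computed from the expected demand give each job its first choice with probability $1-\eps$ and obtain a $1-2\eps$ fraction of the optimal welfare, however long the time horizon is. We prove this theorem with a single union bound: a job can be turned away only if a connected set of slots containing its first choice receives more first choices than it can hold. The same argument handles jobs of every length. It also lowers the supply needed for jobs of length up to $\lmax$ from $O(\lmax^6\eps^{-3}\log(1/\eps))$ to $O(\lmax^2\eps^{-2}\log(1/\eps))$.
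\end{abstract}

\section{Introduction}

A seller of electricity or computing time can steer demand by charging different prices at different hours. Linear programming gives prices under which the \emph{expected} demand for each time slot is a little below its supply. Over a long horizon, though, some slots will sell out. Their customers move to other slots, which may sell out in turn. Can a chance fluctuation spread through the whole system?

Chawla et al.~\cite{CDH} showed that this is unlikely. Their \emph{stability of service theorem} says that if all jobs have unit length and each slot has $\Omega(\eps^{-2}\log(1/\eps))$ units of supply, then each job gets its first choice with probability at least $1-\eps$, whatever the order of arrival. A similar statement holds for longer jobs.

Their proof follows the jobs as they are forwarded from slot to slot. It shortcuts their paths into a graph of bounded in-degree, cancels cycles, and reroutes the paths along a tree. As this tree depends on the outcome, all possible trees are embedded in one ``tree of trees''. A decorrelation lemma then makes the arrivals there independent, and an induction bounds their effect on the root. We give a proof that needs none of these steps.

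\paragraph{Key ideas in the proof.}
Suppose that slot $u$ turns a job away. We look for a set $S$ of full slots, containing $u$, into which no job has been forwarded from outside. Such a set was filled entirely by jobs whose first choice lies in $S$. The number of these jobs is a sum of independent indicators, and the adversary has no influence on it. For a fixed $S$, the chance that it exceeds the capacity of $S$ is therefore exponentially small in $|S|$.

It remains to limit the number of candidates for $S$. We give each slot a constant number of \emph{parents}, so that a job reaching a slot other than its first choice has already been turned away by one of that slot's parents. We can then grow $S$ from $u$ by repeatedly adding full parents. Only $2^{O(k)}$ sets of size $k$ can arise in this way, and a union bound finishes the proof. The parent may have been tried at \emph{any} earlier point, so the jobs' paths never have to be modified.

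\paragraph{Beyond unit-length jobs.}
For longer jobs, the mechanism of~\cite{CDH} divides the supply in advance among blocks of consecutive slots. Blocks then take the place of slots in our argument, at the cost of one more parent. We also show by an example, which the proof does not use, that stability can fail if the supply is left undivided.

\paragraph{Connections to hashing and percolation.}
The model, the prices and the division of supply are from~\cite{CDH}, and our parents are adapted from the graph constructed there. The observation that a maximal run of full cells is filled by its own arrivals is standard in the analysis of linear probing~\cite{PPR,MTZ}. Summing over connected sets is the classical Peierls argument~\cite{Peierls}. Our contribution is to show that these two devices suffice for the theorem.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} describes the mechanism and states the theorem. Section~\ref{sec:network} carries out the union bound in a general network, and Section~\ref{sec:temporal} applies it to time-of-use pricing. The appendices contain further discussion of related work, the standard derivation of the prices, and the example.

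\section{Preliminaries and Main Results}
\label{sec:prelims}

\paragraph{The allocation problem.}
Each slot $t\in\{1,2,\dots\}$ has an integer supply $B_t$. There is a finite set $J$ of potential jobs.\footnote{Finiteness is used only to obtain the prices in Lemma~\ref{lem:LP}. Given prices and an assignment with the properties listed there, everything else applies verbatim to countably many jobs arriving in a sequence, as in the periodic instances of~\cite{CDH}.} Job $j$ has value $v_j\ge0$ for one unit of supply in each of $l_j$ consecutive slots of $[s_j,d_j]$. Its possible starting times form the window $W_j=[s_j,d_j-l_j+1]$. The jobs are realized independently, job $j$ with probability $q_j>0$. An adversary, who may see all random choices, decides the order in which they arrive. The \emph{welfare} is the total value of the jobs served, and $\opt$ is the expected welfare of the best offline schedule. Write $B=\min_tB_t$ and $\lmax=\max_jl_j$. We fix $\eps\in(0,1/2]$ throughout.

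\paragraph{Prices.}
For $1\le l\le\lmax$, the \emph{block} $(t,l)$ consists of the slots $t,\dots,t+l-1$. Given slot prices $(p_t)$, it costs $p_t(l)=p_t+\dots+p_{t+l-1}$. Let $\favj$ be the set of $t\in W_j$ that minimize $p_t(l_j)$, or the empty set if the minimum exceeds $v_j$. The blocks $(t,l_j)$ with $t\in\favj$ are the \emph{favorites} of $j$. As in~\cite{CDH}, we say that $j$ \emph{can afford} its favorites if the minimum is strictly below $v_j$. The following consequence of LP duality is Lemma~2.1 of~\cite{CDH}; we include a proof in Appendix~\ref{sec:LP}.

\begin{lemma}[Fractional assignment lemma]
\label{lem:LP}
There are prices $p_t\ge0$ and numbers $X_{j,t}\ge0$, with $X_{j,t}=0$ for $t\notin\favj$, that have the following properties. Put $\mu_{(t,l)}=\sum_{j:\,l_j=l}q_jX_{j,t}$.
\begin{enumerate}
\item For every job $j$, we have $\sum_tX_{j,t}\le1$, with equality if $j$ can afford its favorites.
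\item For every slot $t$, we have $\sum_{b\ni t}\mu_b\le(1-\eps)B_t$, where $b$ ranges over the blocks containing $t$.
\item $\sum_{j,t}v_jq_jX_{j,t}\ge(1-\eps)\opt$.
\end{enumerate}
\end{lemma}

Fix any $p$ and $X$ with these properties.

\paragraph{The asynchronous allocation process.}
Each block $b$ has a capacity $C_b$, and is \emph{full} once it has served $C_b$ jobs. If $\lmax=1$, blocks are slots and $C_{(t,1)}=B_t$. If $\lmax>1$, the supply is partitioned among the blocks as in~\cite[Section~5]{CDH}, each block receiving its expected demand plus a reserve. We take\footnote{The reserve in~\cite{CDH} has a different size. The proof covers that choice too; see the end of Section~\ref{sec:temporal}.}
\begin{equation}
\label{eq:cap}
C_b=\left\lceil\frac{\mu_b+r}{1-\eps/2}\right\rceil,
\qquad\text{where}\qquad r=\frac{6\ln(1/\eps)}{\eps}.
\end{equation}

A realized job $j$ independently draws a \emph{first choice} $Y_j$, equal to $(t,l_j)$ with probability $X_{j,t}$. With the remaining probability it leaves, which can happen only if no block gives it positive utility. We set $Y_j=\bot$ if $j$ leaves or is not realized. The variables $Y_j$ are thus independent, and $\mu_b$ is the expected number of jobs whose first choice is $b$.

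A job with first choice $(y,l_j)$ has a preference list $\Pi_j$. This contains the blocks $(t,l)$ with $t\in W_j$, $l\ge l_j$ and $p_t(l)\le v_j$, in nondecreasing order of price. On arrival the job tries them in turn and is served by the first that is not full, if there is one. Ties may be broken in any way that obeys two rules.
\begin{itemize}
\item[(T1)] The list begins with $(y,l_j)$, and the favorites on each side of $y$ appear in order of distance from $y$.
\item[(T2)] Blocks with the same starting time appear in order of length.
\end{itemize}
For example, one can sort by price, then by length, then by $|t-y|$. The ordering used in~\cite{CDH} also obeys both rules. Nothing below changes if a job may give up at any time after its first attempt, for instance by declining later blocks of price exactly $v_j$.

\begin{theorem}[Stability of service theorem]
\label{thm:main}
Suppose that
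\[
B\ \ge\ 14\,\frac{\lmax^2\ln(1/\eps)}{\eps^2}.
\]
Then the process never exceeds the supply of any slot. Every job that can afford its favorites is served at one of them with probability at least $1-\eps$, conditional on being realized. The expected welfare is at least $(1-2\eps)\opt$.
\end{theorem}

Theorem~2.2 of~\cite{CDH} reaches these conclusions when $B\ge c\,\eps^{-2}\log(1/\eps)$ for unit-length jobs, and when $B\ge c\,\lmax^6\eps^{-3}\log(1/\eps)$ in general, where $c$ is a universal constant. Theorem~\ref{thm:main} covers both cases.

\section{Stability of service for a network of servers}
\label{sec:network}

The union bound uses nothing about prices or time, so we present it in the following setting.
\begin{itemize}
\item The \emph{servers} are the vertices of a finite or countable directed graph with in-degrees at most $d$, where $d\ge1$. The in-neighbors of a server are its \emph{parents}. Server $v$ has an integer capacity $C_v\ge1$, and is full once it has served $C_v$ jobs.
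\item Each job \emph{enters} at some server, which it tries first. A server that is not full serves the job. A full server turns it away, and the job either tries another server or gives up. Attempts happen one at a time.
\item An adversary controls the attempts, subject to the \textbf{parent condition}: when a job tries a server other than the one at which it entered, it has previously tried a parent of that server.
\end{itemize}
For a set $S$ of servers, let $A(S)$ be the random number of jobs that enter in $S$, and let $C(S)=\sum_{v\in S}C_v$.

\begin{theorem}
\label{thm:network}
Suppose that $\Pr[A(S)>C(S)]\le\bigl(\frac{\eps}{2ed}\bigr)^{|S|}$ for every finite set $S$ of servers. Then, for every server $u$, the probability that $u$ ever turns a job away is at most $\eps$.
\end{theorem}

The network theorem of~\cite{CDH} assumes that jobs move along edges, and that the variables $A(\{v\})$ are independent with $\mathbb{E}[e^{\eps(A(\{v\})-C_v)}]\le\eps^2/(ed)$. By Markov's inequality, those assumptions imply ours.

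Call a finite set $S\ni u$ a \emph{cluster at $u$} if every member of $S$ has a directed path to $u$ inside $S$.

\begin{lemma}
\label{lem:witness}
If $u$ turns a job away, then $A(S)>C(S)$ for some cluster $S$ at $u$.
\end{lemma}

\begin{proof}
Stop the process at the moment when $u$ turns the job away. Let $S$ be the set of servers that have a directed path to $u$ consisting entirely of full servers. Then $S$ is a cluster at $u$, and it contains every full parent of each of its members.

Take any job that has tried a server of $S$, and let $v$ be the first such server it tried. If the job did not enter at $v$, then a parent of $v$ turned it away earlier. That parent is full and so belongs to $S$, contrary to the choice of $v$. Hence every job that has tried a server of $S$ entered in $S$. These jobs include the $C(S)$ jobs served in $S$ and the one just turned away.
\end{proof}

\begin{lemma}
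\label{lem:count}
There are at most $(ed)^k$ clusters at $u$ of size $k$.
\end{lemma}

\begin{proof}
Number the parents of each server. Explore a cluster by breadth-first search from $u$, moving from servers to their parents within the cluster. On processing a server, write down $d$ bits, the $i$th of which is $1$ if its $i$th parent exists and is added to the queue at this step. The resulting string has length $dk$ and contains $k-1$ ones. The search can be replayed from the string, so the number of clusters is at most
\[
\binom{dk}{k-1}\le\frac{(dk)^{k-1}}{(k-1)!}=d^{k-1}\frac{k^k}{k!}\le(ed)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
By the two lemmas, the probability in question is at most
\[
\sum_{k\ge1}(ed)^k\Bigl(\frac{\eps}{2ed}\Bigr)^k=\frac{\eps}{2-\eps}\le\eps.\qedhere
\]
\end{proof}

\section{Stability of service for jobs of any length}
\label{sec:temporal}

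We now regard the blocks as servers, with each job entering at its first choice. We must verify the parent condition and the tail bound.

\paragraph{The network of blocks.}
The parents of $(t,l)$ are those of the following five blocks that exist:
\begin{itemize}
\item the block $(t,l-1)$;
\item on each side of $t$, the nearest block of length $l$ with a strictly lower price than $(t,l)$;
\item on each side of $t$, the nearest block of length $l$ with the same price as $(t,l)$.
\end{itemize}
Here sides and distances refer to starting times. The network depends only on the prices, and has $d=5$.

\begin{lemma}
\label{lem:parents}
Every block of $\Pi_j$ except the first has a parent earlier in $\Pi_j$.
\end{lemma}

\begin{proof}
Let $(y,l_j)$ be the first block of $\Pi_j$ and let $(t,l)$ be another. If $l>l_j$, then $(t,l-1)$ costs no more, so it is in the list, and it comes earlier by (T2).

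Suppose that $l=l_j$. Then $t\ne y$ and $p_y(l)\le p_t(l)$, and all starting times between $t$ and $y$ lie in $W_j$. If $p_y(l)<p_t(l)$, move from $t$ towards $y$ until the first strictly cheaper block of length $l$. This is a parent, and it comes earlier because of its price. If $p_y(l)=p_t(l)$, move instead until the first block of length $l$ with the same price. This is also a parent. Both it and $(t,l)$ are favorites, so it comes earlier by (T1).
\end{proof}

\paragraph{The tail bound.}
The next lemma will be applied with $\theta=\eps$.

\begin{lemma}
\label{lem:tail}
Suppose that, for some $\theta\in(0,1]$, every block $b$ satisfies
\begin{equation}
\label{eq:slack}
(1-\theta/2)\,C_b\ \ge\ \mu_b+\frac{6\ln(1/\eps)}{\theta}.
\end{equation}
Then for every job $j$ and every possible first choice $u$ of $j$, we have
$\Pr[\,j\text{ is served at }u\mid Y_j=u\,]\ge1-\eps$.
\end{lemma}

\begin{proof}
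Condition on $Y_j=u$. For a finite set $S$ of blocks, let $Z$ be the number of jobs $i\ne j$ with $Y_i\in S$, so that $A(S)\le Z+1$. By independence,
\[
\mathbb{E}\bigl[(1+\theta)^Z\bigr]=\prod_{i\ne j}\bigl(1+\theta\Pr[Y_i\in S]\bigr)\le\exp\Bigl(\theta\sum_{b\in S}\mu_b\Bigr).
\]
Markov's inequality, the bound $\ln(1+\theta)\ge\theta(1-\theta/2)$, and~\eqref{eq:slack} now give
\[
\Pr[A(S)>C(S)]\le\Pr[Z\ge C(S)]\le\exp\Bigl(\theta\sum_{b\in S}\bigl(\mu_b-(1-\theta/2)C_b\bigr)\Bigr)\le\eps^{6|S|}.
\]
We have $\eps^6\le\eps/32\le\eps/(10e)$, and the parent condition holds by Lemma~\ref{lem:parents}. So Theorem~\ref{thm:network} applies with $d=5$, and with probability at least $1-\eps$ block $u$ turns nobody away.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $r+1\le7\ln(1/\eps)/\eps$, the hypothesis gives $\lmax^2(r+1)\le\eps B_t/2$ for every slot $t$. At most $\lmax^2$ blocks contain $t$, so property~2 of Lemma~\ref{lem:LP} yields
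\begin{equation}
\label{eq:budget}
\sum_{b\ni t}(\mu_b+r+1)\le(1-\eps/2)B_t.
\end{equation}
If $\lmax=1$, the supply is respected by definition, and~\eqref{eq:budget} gives~\eqref{eq:slack} with $\theta=\eps$. If $\lmax>1$, then~\eqref{eq:cap} gives
\[
\mu_b+r\le(1-\eps/2)C_b\le\mu_b+r+1.
\]
The first inequality is~\eqref{eq:slack} with $\theta=\eps$. The second, together with~\eqref{eq:budget}, shows that $\sum_{b\ni t}C_b\le B_t$, so the supply is again respected.

By Lemma~\ref{lem:tail}, a realized job $j$ is served at a favorite with probability at least $(1-\eps)\sum_tX_{j,t}$. By property~1, this equals $1-\eps$ if $j$ can afford its favorites. By property~3, the expected welfare is at least
\[
(1-\eps)\sum_{j,t}v_jq_jX_{j,t}\ge(1-\eps)^2\opt\ge(1-2\eps)\opt.\qedhere
\]
\end{proof}

\paragraph{The original capacities.}
For $\lmax>1$, Chawla et al.\ allow block $b=(t,l)$ to serve up to $\mu_b+\theta B_t$ jobs, where $\theta=\eps/\lmax^2$. Lemma~\ref{lem:tail} applies to this choice as well. Indeed, $C_b=\lfloor\mu_b+\theta B_t\rfloor\le B_t$, so $(1-\theta/2)C_b\ge\mu_b+\theta B_t/2-1$. Thus~\eqref{eq:slack} holds once $B\ge14\,\lmax^4\eps^{-2}\ln(1/\eps)$, which their hypothesis implies, and the stability and welfare guarantees follow as above.

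\appendix

\section{Related Work}

\paragraph{Posted prices for online allocation.}
Feldman et al.~\cite{FGL} showed that static item prices obtain half of the optimal welfare for fractionally subadditive buyers. Chawla, Miller and Teng~\cite{CMT} studied buyers who want intervals. Using bundle prices, they obtained a constant competitive ratio when the supply is logarithmic in the maximum length. Chawla, Dang, Huang and Wang~\cite{CDHW} showed that dynamic item prices approach the optimal welfare for fractionally subadditive buyers as the supply grows. Huang~\cite{Huang} proved that static item prices cannot guarantee more than half of it for general unit-demand buyers, however large the supply. Some restriction on preferences, such as the windows considered here, is therefore needed. We know of no earlier proof of the stability of service theorem other than that of~\cite{CDH}.

\paragraph{Sources of the argument.}
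Chawla et al.~\cite{CDH} identified in-degree as the parameter that governs cascades. Their Lemma~C.2, one step in their construction of shortcut paths, shows that a job on the later part of its path has already visited a left or right parent of its current slot. Lemma~\ref{lem:parents} is a symmetric variant of that observation, and it is the only geometric fact we need. Lemma~\ref{lem:witness} extends the analysis of runs in linear probing~\cite{PPR} from a cycle to a directed graph. Mirrokni et al.~\cite{MTZ} use such runs for bins with capacities. Lemma~\ref{lem:count} is a standard estimate; see, for example, the subtree counts in~\cite{BCKL}.

\section{The expected case LP: proof of Lemma~\ref{lem:LP}}
\label{sec:LP}

We use the linear program of~\cite{CDH}. It has a variable $x_{j,t}\ge0$ for each $j\in J$ and $t\in W_j$, and maximizes $\sum_{j,t}v_jq_jx_{j,t}$ subject to
\[
\sum_{t\in W_j}x_{j,t}\le1\quad\text{for each job }j,
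\qquad
\sum_j\ \sum_{t\in W_j:\ t\le s<t+l_j}q_jx_{j,t}\le(1-\eps)B_s\quad\text{for each slot }s.
\]
Let $X$ be an optimal solution. The slot constraints give property~2. One feasible solution sets $x_{j,t}$ to $1-\eps$ times the probability that the offline optimum starts $j$ at $t$, given that $j$ is realized. Its value is $(1-\eps)\opt$, which gives property~3.

Let $p_s\ge0$ be optimal dual variables for the slot constraints, with $p_s=0$ after the last deadline. By LP duality, $X$ maximizes
\[
\sum_{j,t}q_j\bigl(v_j-p_t(l_j)\bigr)x_{j,t}
\]
subject only to nonnegativity and the job constraints. This problem separates over the jobs. So $X_{j,t}>0$ only where $v_j-p_t(l_j)$ is nonnegative and maximal over $W_j$, that is, only for $t\in\favj$. If this maximum is positive, then $\sum_tX_{j,t}=1$, which gives property~1. \qed

\section{Longer jobs without capacity partitioning}

Suppose that we drop the block capacities, and let a job take any block whose slots all have supply left. We show that stability can then fail for $\lmax=2$, $\eps=1/5$ and arbitrarily large $B$.

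\paragraph{The instance.}
Let $B_t=5n$ for all $t$. There are $N+1$ groups of jobs, indexed by $a=1,5,\dots,4N+1$. Group $a$ consists of
\begin{itemize}
\item $4n$ jobs of length two with $[s_j,d_j]=[a,a+3]$ and $q_j=1$;
\item $4n$ unit jobs with $[s_j,d_j]=[a+2,a+5]$ and $q_j=1$;
\item $11n$ unit jobs with $[s_j,d_j]=[a+3,a+5]$, of which $3n$ have $q_j=1$ and $8n$ have $q_j=1/8$.
\end{itemize}
In the last group all deadlines are cut to $a+3$. Slots $a,a+1,a+2,a+3$ have prices $a+1,a,a+2,a+3$, respectively, and slots after $4N+4$ have price zero. All values exceed all block prices.

Each job's only favorite is its earliest block. Assigning every job there puts expected load exactly $4n=(1-\eps)B_t$ on each slot $t\le4N+4$. These prices and this assignment have all the properties in Lemma~\ref{lem:LP}, and by complementary slackness they are optimal for the linear program and its dual.

\paragraph{The cascade.}
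Let the groups arrive in increasing order, with the long jobs first in each group. Call group $a$ \emph{blocked} if slot $a+1$ is full before the group arrives. A unit job of group $a$ that is not served in slot $a+2$ or $a+3$ tries slot $a+5$ next. So if this happens to at least $5n$ jobs, the next group is blocked.

If all $15n$ unit jobs of a group are realized, then at most $10n$ fit in those two slots, and the next group is blocked. If a group is blocked, then its long jobs all move to slots $a+2$ and $a+3$. This leaves $2n$ places for at least $7n$ unit jobs, and again the next group is blocked. The last group is therefore blocked with probability at least $1-(1-8^{-8n})^N$, in which case none of its long jobs is served at its favorite. For each fixed $n$, this probability tends to $1$ as $N\to\infty$.

\end{document}
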